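\documentclass[12pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cor}{\mathbf{k}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Der}{\mathsf{D}}
\newcommand{\Dc}{\mathsf{D}^{\mathrm b}_{\C\mathrm c}(\cor_X)}
\newcommand{\rsect}{\mathrm{R}\Gamma}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\CC}{CC}
\DeclareMathOperator{\SSi}{SS}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title{Completeness of the interleaving distance\\ for complex constructible sheaves}
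\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X$ be a compact complex manifold and let $\cor$ be a field. By~\cite{PSW21}, the interleaving distance separates constructible sheaves on $X$. We prove that the $\C$-constructible complexes form a \emph{complete} metric space for this distance: every limit of such complexes is again $\C$-constructible. No bound on ranks, degrees or singularities is assumed. The reason is a stability theorem, according to which the characteristic cycles of the perverse cohomology sheaves are locally H\"older continuous. When $\cor$ is finite, the space is locally compact, and its connected components are compact if $X$ is K\"ahler.
\end{abstract}

\section{Introduction}

Interleavings of persistence modules go back to~\cite{CCGGO09}. Kashiwara and Schapira~\cite{KS18} turned them into a pseudo-distance on the derived category of sheaves on a vector space, and Petit and Schapira~\cite{PS20} extended the construction to Riemannian manifolds. One would like constructible sheaves to form a good metric space in this way. Separation was proved by Berkouk and Ginot on the line~\cite{BG18}, and by Petit, Schapira and Waas in any dimension~\cite{PSW21}. The next properties one asks for fail for $\R$-constructible sheaves. They do not form a complete space~\cite{Cr19}. Every ball contains sheaves of arbitrarily large complexity. By a theorem of Berkouk~\cite{Be22}, a pseudo-distance on compactly supported constructible functions which is controlled by the convolution distance sees only the Euler integral. Completeness has been obtained by giving up finiteness: for arbitrary sheaves by Asano and Ike~\cite{AI24} and by Guillermou and Viterbo~\cite{GV24}, and for q-tame modules by Bauer, Gusel and Scoccola~\cite{BGS26}.

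We show that these difficulties disappear in complex geometry. Let $X$ be a compact complex manifold. We attach to a $\C$-constructible complex the characteristic cycles of all its perverse cohomology sheaves, and we call their total volume its mass. Two complexes at small distance have comparable masses and nearby cycles, with constants that do not depend on the complexes (Theorem~\ref{th:stab}). We deduce that the $\C$-constructible complexes are closed among all complexes of sheaves and form a complete metric space (Theorem~\ref{th:main}). Over a finite field, a family of bounded mass and bounded amplitude is relatively compact (Theorem~\ref{th:montel}). These are analogues of the theorems of Weierstrass and Montel for holomorphic functions. On a K\"ahler manifold they give compact metric spaces of isomorphism classes of sheaves, in which the singularities may move and collide. (The algebraic moduli of~\cite{HPT26} are built instead from one stratification at a time.) As an application, let a continuous map to $X$ be a uniform limit of maps which are holomorphic for arbitrary, varying, complex structures on a compact source. Then its direct image is $\C$-constructible (Corollary~\ref{cor:maps}).

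The main point is the a priori bound on the mass, after which Bishop's theorem~\cite{Bi64} can be used. In the real case, critical points cancel in pairs and escape the interleaving distance. For perverse sheaves, Morse groups of pluriharmonic functions lie in a single degree~\cite{GM88,KS90}, so nothing cancels; see~\cite{Ji13,SV19} for related facts in Floer theory. A compact manifold has no nonconstant pluriharmonic function. We therefore construct families of functions for which, on average, almost all critical points in a given range of values behave as in the pluriharmonic case. The idea of averaging a persistence estimate by integral geometry is due to Cohen-Steiner and Edelsbrunner~\cite{CE07}; see also~\cite{CC26} on the continuity of normal cycles of real sets.

\section{Review}

In the whole paper, $\cor$ is a field and $X$ is a compact connected complex manifold of dimension $n\geq1$, with a real analytic Riemannian metric $d$. Our reference for sheaves is~\cite{KS90}. We write $\Der(\cor_X)$ for the unbounded derived category, $\Dc$ for the subcategory of bounded $\C$-constructible complexes, and $\SSi$ for the microsupport.

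\subsection{Kernels and distances}

For a kernel $E$ on $X\times X$ we set $E\circ F=\mathrm Rq_{1*}(E\otimes q_2^{-1}F)$. Let $\Delta_a=\{d(x,y)\leq a\}$. For small $a\geq0$, put $K_aF=\cor_{\Delta_a}\circ F$. By~\cite{PS20}, these functors extend to a semigroup $(K_a)_{a\geq0}$, with natural morphisms $\epsilon_a\colon K_a\to\mathrm{id}$ compatible with composition. Two objects $F,G$ are \emph{$a$-isomorphic} if there are morphisms $u\colon K_aF\to G$ and $v\colon K_aG\to F$ such that
\[
v\circ K_a(u)=\epsilon_{2a}(F),\qquad u\circ K_a(v)=\epsilon_{2a}(G).
\]
The infimum of such $a$ is $\dist(F,G)\in[0,+\infty]$. Only small values of $a$ will matter. We use four known results.
\begin{itemize}
\item[(D1)] The support of $K_aF$ is within distance $a$ of that of $F$. Outside the zero section, $\SSi(K_aF)$ is obtained by moving $\SSi(F)$ a length $a$ along geodesics \cite{GKS12,PS20}.
\item[(D2)] If $Y$ is a compact topological manifold and $f,g\colon Y\to X$ are continuous, then $\dist(\mathrm Rf_*\cor_Y,\mathrm Rg_*\cor_Y)\leq\sup_yd(f(y),g(y))$ \cite{KS18,PS20}.
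\item[(D3)] Two $\R$-constructible complexes on $X$ at distance zero are isomorphic \cite{PSW21}.
\item[(D4)] Every Cauchy sequence in $\Der(\cor_X)$ has a limit in $\Der(\cor_X)$ \cite[\S4]{AI24}.
\end{itemize}

Let $A^a$ be the closed $a$-neighborhood of $A\subset X$. For a pair $Z=(Z_1,Z_0)$ of compact sets with $Z_0\subset Z_1$, we set $\rsect(Z;F)=\rsect_c(Z_1\setminus Z_0;F)$ and $Z^a=(Z_1^a,Z_0^a)$.

\begin{lemma}\label{le:factor}
Let $F,G$ be $a$-isomorphic, with $a$ small, and let $Z,Z',Z''$ be compact pairs with $Z^a\subset Z'$ and $(Z')^a\subset Z''$. Then the restriction $\rsect(Z'';F)\to\rsect(Z;F)$ factors through $\rsect(Z';G)$.
\end{lemma}
\begin{proof}
By proper base change, $\rsect(Z;K_aF)$ is the cohomology of $q_2^{-1}F$ on the pair $\Delta_a\cap q_1^{-1}Z$. This pair is sent into $Z'$ by $q_2$. We get a morphism $\rsect(Z';F)\to\rsect(Z;K_aF)$, natural in $F$, whose composition with $\epsilon_a$ is the restriction. Consider
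\[
\rsect(Z'';F)\to\rsect(Z';K_aF)\xrightarrow{u}\rsect(Z';G)\to\rsect(Z;K_aG)\xrightarrow{v}\rsect(Z;F).
\]
By naturality and the identity $v\circ K_a(u)=\epsilon_a(F)\circ\epsilon_a(K_aF)$, this composition is the restriction.
\end{proof}

The next lemma is the semicontinuity of the microsupport, as in~\cite{AI24,GV24}.

\begin{lemma}\label{le:limit}
Assume that $\dist(F_j,F)\to0$ and that the cohomology of the $F_j$ lies in a fixed finite range of degrees. Then $F$ is bounded, and each point of $\SSi(F)$ is a limit of points $p_j\in\SSi(F_j)$ along a subsequence.
\end{lemma}
\begin{proof}
After extraction, $F_j$ is $a_j$-isomorphic to $F$, with $\sum a_j$ small. Set $r_j=2\sum_{l\geq j}a_l$ and $G_j=K_{r_{j+1}+a_j}F_j$. The natural morphism $K_{r_j}F\to K_{r_{j+1}}F$ factors through $G_j$. Hence the $G_j$ form an inductive system with compatible morphisms to $F$. The stalk of $K_rF$ at $x$ is the cohomology of $F$ on the closed ball of radius $r$, so
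\[
\varinjlim H^i(G_j)\simeq\varinjlim H^i(K_{r_j}F)\simeq H^i(F).
\]
Thus $F$ is bounded and is the homotopy colimit of the $G_j$. By~\cite[\S2.4]{AI24}, $\SSi(F)$ lies in the closure of $\bigcup_{j\geq l}\SSi(G_j)$ for every $l$. Now apply (D1).
\end{proof}

\subsection{Constructible sheaves and their cycles}

We identify the complex and real cotangent bundles by $(z,\zeta)\mapsto\re(\zeta\cdot dz)$. The differential of a real function $g$ is then $\nabla g:=2\,\partial g/\partial z$.

Let $F\in\Dc$ and let $P^i$ be its perverse cohomology sheaves. The set $\Lambda_F=\bigcup_i\SSi(P^i)$ is a closed $\C^\times$-conic analytic Lagrangian subset of $T^*X$ containing $\SSi(F)$. Let $\Lambda_F^\circ$ be the set of points near which $\Lambda_F$ is the conormal bundle $T^*_YX$ of a locally closed complex submanifold $Y$. Its complement in $\Lambda_F$ lies in an analytic set of dimension less than $n$. At $p\in\Lambda_F^\circ$ one has, by~\cite[Prop.~6.6.1 and \S10.3]{KS90},
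\begin{equation}\label{eq:type}
P^i\simeq\cor_Y^{\,m^i(p)}[\dim_\C Y]\quad\text{in }\Der^{\mathrm b}(\cor_X;p).
\end{equation}
The integer $m^i(p)\geq0$ depends only on the irreducible component through $p$. These multiplicities define the effective $n$-cycle $\CC^i(F)$, the characteristic cycle of $P^i$. Its support is $\SSi(P^i)$. We regard cycles as currents of integration.

Fix a Hermitian metric on the manifold $T^*X$, and let $D\subset T^*X$ be the closed unit disc bundle.

\begin{definition}
We denote by $M^i(F)$ the volume of $\CC^i(F)$ in $D$, counted with multiplicities. The \emph{mass} of $F$ is $M(F)=\sum_iM^i(F)$. The \emph{degrees} of $F$ are the integers $i$ with $P^i\neq0$.
\end{definition}

Since the cycles are conic, the volume of $\CC^i(F)$ in any compact set is at most $CM^i(F)$, with $C$ depending only on that set. Each component meets the zero section. Lelong's lower bound for the volume of an analytic set in a ball therefore gives $m_0>0$ such that
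\begin{equation}\label{eq:lelong}
P^i\neq0\ \Longrightarrow\ M^i(F)\geq m_0 .
\end{equation}

We use Bishop's theorem in the following form (\cite{Bi64}, \cite[\S\S15--16]{Ch89}). Suppose that effective cycles of a fixed dimension on a complex manifold have locally bounded volumes and converge as currents. Then the limit is an effective cycle, and its support contains every limit, along a subsequence, of points of their supports.

\subsection{Morse theory}

Let $\psi$ be a smooth real function on an open subset of $X$, and let $I=[s,s']$. Assume that $\{\psi\leq s''\}$ is compact for some $s''>s'$. A point $x$ is \emph{critical} for $F$ if $d\psi(x)\in\Lambda_F$. We call $(\psi,I)$ \emph{generic} for $F$ if the critical points in $\psi^{-1}(I)$ are finite in number and each of them satisfies the following conditions: $\psi(x)\neq s,s'$; $p=d\psi(x)$ belongs to $\Lambda_F^\circ$; and $\psi|_Y$ is nondegenerate at $x$, with $Y$ as in~\eqref{eq:type}.

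In this case set $Z(I)=(\{\psi\leq s'\},\{\psi\leq s\})$. By the microlocal Morse lemma~\cite[\S5.4]{KS90}, $\rsect(Z(I);P^i)$ is an iterated extension of the complexes
\begin{equation}\label{eq:morse}
\bigl(\rsect_{\{\psi\geq\psi(x)\}}P^i\bigr)_x\simeq\cor^{\,m^i(p)}[\dim_\C Y-\iota(x)],
\end{equation}
one for each critical point $x\in\psi^{-1}(I)$. Here $\iota(x)$ is the Morse index of $\psi|_Y$.

\section{Stability of characteristic cycles}

In this section $F$ and $G$ are objects of $\Dc$. We first compare Betti numbers with numbers of critical points. We then average this comparison, and the numbers of critical points become integrals over the characteristic cycles.

\begin{definition}
Let $(\psi,I)$ be generic for $F$. A critical point $x$ is \emph{balanced} if $\iota(x)=\dim_\C Y$. We set
\[
N^i_F(I)=\sum_xm^i(d\psi(x)),\qquad N_F(I)=\sum_iN^i_F(I),
\]
where $x$ runs over the critical points in $\psi^{-1}(I)$. We denote by $U_F(I)$ the contribution of the unbalanced points to $N_F(I)$.
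\end{definition}

\begin{lemma}\label{le:cancel}
If $(\psi,I)$ is generic for $F$, then
\[
\sum_i\dim H^i(Z(I);F)\leq N_F(I),\qquad
\sum_i\bigl|\dim H^i(Z(I);F)-N_F^i(I)\bigr|\leq5\,U_F(I).
\]
\end{lemma}
\begin{proof}
Perverse truncation gives a finite spectral sequence
\[
E_2^{p,q}=H^p(Z(I);P^q)\Longrightarrow H^{p+q}(Z(I);F).
\]
The first inequality follows from~\eqref{eq:morse}.

Let $u_q$ be the contribution of the unbalanced points to $N^q_F(I)$. At a balanced point the complex~\eqref{eq:morse} is in degree zero. Hence $\sum_{p\neq0}\dim E_2^{p,q}\leq u_q$, and the Euler characteristic of the $q$-th row differs from $N^q_F(I)$ by at most $2u_q$. It follows that $|\dim E_2^{0,q}-N_F^q(I)|\leq3u_q$.

The terms outside the column $p=0$ have total dimension at most $U_F(I)$. Each differential has its source or its target outside this column. So the column loses at most $U_F(I)$ dimensions in all, and the other terms add at most $U_F(I)$ to the abutment.
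\end{proof}

We now construct the functions $\psi$. Let $B_r$ be the open ball of radius $r$ in $\C^n$. Fix a holomorphic chart of $X$ containing $\overline B_3$, a complex quadratic form $Q$ on $\C^n$, and $R>0$. Set $L_Q(z,\zeta)=\zeta-Q'(z)$, and let $dV$ be the volume form of $\C^n$. A \emph{test form} is a $2n$-form on $T^*X$ of the type
\begin{equation}\label{eq:test}
\theta=\beta(z)\,L_Q^*(\rho\,dV),
\end{equation}
where $\beta$ and $\rho$ are smooth, nonnegative, of $C^2$-norm at most $1$, and compactly supported in $B_1$ and $B_R$ respectively. Such a form has compact support. It is nonnegative on complex $n$-planes, because $L_Q$ is holomorphic. Up to the end of Proposition~\ref{pro:test}, the constants $c,C>0$ depend only on the metrics, the chart, $Q$ and $R$.

Let $T$ be $2$ plus the supremum of $|\re(\lambda\cdot z+Q(z))|$ for $z\in B_3$, $\lambda\in B_R$. Choose a smooth function $\chi$ which vanishes on $B_1$ and equals $2T+1$ outside $B_2$. For $0<\delta\leq1/2$, $\lambda\in B_R$ and $|t|\leq T$, define on $B_3$
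\begin{equation}\label{eq:psi}
\varphi_\lambda=\re(\lambda\cdot z+Q(z))+\chi,\qquad w=\delta\beta+\delta^2,\qquad\psi=\frac{\varphi_\lambda-t}{w}.
\end{equation}
We have $\delta^2\leq w\leq1$, and $\psi\geq3$ outside $B_2$. Hence $\{\psi\leq s\}$ is a compact subset of $B_2$ for $s<3$. The region $\{0\leq\psi\leq1\}$ is a shell, which is much thinner outside the ball $B_1$ where $\varphi_\lambda$ is pluriharmonic. For a function $h$ of the parameters, we set
\[
\Av(h)=\int_{B_R}\int_{-T}^Th(\lambda,t)\,\rho(\lambda)\,dt\,dV(\lambda).
\]

\begin{lemma}\label{le:average}
Let $I\subset[0,2]$ be a closed interval of length $|I|$. Then $(\psi,I)$ is generic for $F$ for almost all $(\lambda,t)$, and
\begin{align}
&\sum_i\bigl|\Av(N_F^i(I))-\delta\,|I|\,\langle\CC^i(F),\theta\rangle\bigr|\leq C\delta^2|I|\,M(F),\label{eq:av1}\\
&\Av(U_F(I))\leq C\delta^2M(F).\label{eq:av2}
\end{align}
In particular, $\Av(N_F(I))\leq C\delta\,|I|\,M(F)$.
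\end{lemma}
\begin{proof}
(i) Let $\Lambda$ and $\Lambda^\circ$ be the parts of $\Lambda_F$ and $\Lambda_F^\circ$ above $B_3$. For $s\in[0,2]$ set
\[
L_s(z,\zeta)=\zeta-Q'(z)-\nabla\chi(z)+s\delta\,\nabla\beta(z),
\]
and define $\Phi\colon\Lambda\times I\to\C^n\times\R$ by
\[
\Phi(z,\zeta,s)=(\lambda,t),\qquad\lambda=L_s(z,\zeta),\qquad t=\varphi_\lambda(z)-s\,w(z).
\]
At a point where $\psi=s$, we have $w\,d\psi=d(\varphi_\lambda-sw)$. Since $\Lambda$ is conic, $\Phi^{-1}(\lambda,t)$ is in bijection with the set of critical points in $\psi^{-1}(I)$. This fiber is compact for $\lambda\in B_R$, $|t|\leq T$.

Let $J_s(p)$ be the real Jacobian of $L_s\colon\Lambda^\circ\to\C^n$ at $p$, for the Euclidean metrics. The level sets of $L_s$ in $T^*B_3$ are the graphs of the forms $d(\varphi_\lambda-sw)$. Thus $J_s(p)\neq0$ if and only if the graph through $p$ is transversal to $T^*_YX$. This means that $(\varphi_\lambda-sw)|_Y$, with $\lambda=L_s(p)$, has a nondegenerate critical point there.

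The form $\zeta\cdot dz$ vanishes on the conic Lagrangian $\Lambda^\circ$. On $\Lambda^\circ\times I$ we therefore have
\[
dt=\re(z\cdot d\lambda)+\re(\zeta\cdot dz)-w\,ds=\re(z\cdot d\lambda)-w\,ds.
\]
So the absolute Jacobian of $\Phi$ is $w\,|J_s|$. The images under $\Phi$ of $(\Lambda\setminus\Lambda^\circ)\times I$, of $\Lambda\times\partial I$ and of $\{J_s=0\}$ have measure zero. Finally,
\begin{equation}\label{eq:hess}
\psi-s=(\varphi_\lambda-sw-t)/w,
\end{equation}
so at a critical point of value $s$ the Hessians of $\psi|_Y$ and $(\varphi_\lambda-sw)|_Y$ differ by a positive factor. This proves the genericity.

\smallskip
(ii) Let $\mu^i$ be the Euclidean volume measure of $\Lambda^\circ$ multiplied by $m^i$. The area formula gives
\begin{equation}\label{eq:area}
\Av(N^i_F(I))=\int_I\int_{\Lambda^\circ}\rho(L_s)\,\mathbf 1_{\{|t|\leq T\}}\,(\delta\beta+\delta^2)\,|J_s|\,d\mu^i\,ds.
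\end{equation}
The integrand vanishes outside a fixed bounded set, whose measure for $\sum_i\mu^i$ is at most $CM(F)$. Moreover
\begin{equation}\label{eq:J}
|J_s|\leq C,\qquad|J_s-J_\sigma|\leq C\delta,\qquad|\rho(L_s)-\rho(L_0)|\leq C\delta\qquad(s,\sigma\in[0,2]).
\end{equation}
Indeed, $J_s(p)$ is the determinant of the restriction of $dL_s$ to a plane, the map $dL_s$ is bounded, and $dL_s-dL_\sigma=O(\delta)$. In particular these bounds do not depend on $\Lambda$.

Summed over $i$, the term $\delta^2$ in~\eqref{eq:area} contributes at most $C\delta^2|I|M(F)$. In the term $\delta\beta$ we have $z\in B_1$, so $L_0=L_Q$ and $J_0\geq0$. There the condition $|t|\leq T$ holds whenever $\rho(L_s)\neq0$. Since $\langle\CC^i(F),\theta\rangle=\int\beta\,\rho(L_0)J_0\,d\mu^i$, we obtain~\eqref{eq:av1} from~\eqref{eq:J}.

\smallskip
(iii) The average of $U_F(I)$ is the sum over $i$ of the integrals~\eqref{eq:area}, restricted to the pairs $(p,s)$ which give unbalanced points. The term $\delta^2$ has been estimated. It remains to show that $|J_s(p)|\leq C\delta$ for such a pair, when $p=(z,\zeta)$ and $z\in B_1$.

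For $\sigma\in[0,s]$ put $g_\sigma=\varphi_{L_\sigma(p)}-\sigma w$. Then $dg_\sigma(z)=p$, so $z$ is a critical point of $g_\sigma|_Y$. Its Hessian depends continuously on $\sigma$. Near $z$, the function $g_0$ is the real part of a holomorphic function, so its Hessian on $Y$ has index $\dim_\C Y$ if it is nondegenerate. If $J_\sigma(p)\neq0$ for all $\sigma\in[0,s]$, then $g_s|_Y$ has this same index, and the point is balanced by~\eqref{eq:hess}. Hence $J_\sigma(p)=0$ for some $\sigma$, and $|J_s(p)|\leq C\delta$ by~\eqref{eq:J}.
\end{proof}

\begin{proposition}\label{pro:test}
For every test form $\theta$,
\[
\sum_i\bigl|\langle\CC^i(F)-\CC^i(G),\theta\rangle\bigr|\leq C\,\bigl(M(F)+M(G)\bigr)\dist(F,G)^{1/3}.
\]
\end{proposition}
\begin{proof}
(i) The functions $\varphi_\lambda-sw$, $s\in[0,2]$, are uniformly Lipschitz, and $\delta w\geq\delta^3$. So there is $c>0$ such that, with $a=c\delta^3$,
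\begin{equation}\label{eq:nested}
\{\psi\leq s\}^a\subset\{\psi\leq s+\delta\}\qquad(0\leq s\leq2-\delta).
\end{equation}
The left-hand side of the statement is always at most $C(M(F)+M(G))$. It is thus enough to bound it by $C\delta(M(F)+M(G))$ when $\dist(F,G)<c\delta^3$ and $\delta\leq1/2$.

\smallskip
(ii) Set $I_l=[l\delta,1+l\delta]$ for $l=0,1,2$. Take $(\lambda,t)$ such that all intervals below are generic for $F$ and $G$. By~\eqref{eq:nested} and Lemma~\ref{le:factor}, the restriction
\[
r^i\colon H^i(Z(I_2);F)\to H^i(Z(I_0);F)
\]
has rank at most $\dim H^i(Z(I_1);G)$. It also factors through $H^i(Z([0,1+2\delta]);F)$. The exact sequences of the two triples give
\[
\dim\operatorname{coker}r^i\leq\dim H^i(Z([0,2\delta]);F)+\dim H^{i+1}(Z([1,1+2\delta]);F).
\]
Write $x_+=\max(x,0)$. Summing over $i$ and using Lemma~\ref{le:cancel}, we get
\[
\sum_i\bigl(N^i_F(I_0)-N^i_G(I_1)\bigr)_+\leq5U_F(I_0)+5U_G(I_1)+N_F([0,2\delta])+N_F([1,1+2\delta]).
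\]

\smallskip
(iii) We average this inequality. By Lemma~\ref{le:average}, the right-hand side has average at most $C\delta^2(M(F)+M(G))$. Since $(\Av h)_+\leq\Av(h_+)$, the estimate~\eqref{eq:av1} yields
\[
\delta\sum_i\langle\CC^i(F)-\CC^i(G),\theta\rangle_+\leq C\delta^2\bigl(M(F)+M(G)\bigr).
\]
Divide by $\delta$, and exchange $F$ and $G$.
\end{proof}

There are enough test forms to detect all Lagrangian cycles.

\begin{lemma}\label{le:forms}
{\rm(i)} There are a finite sum $\Theta$ of test forms and constants $c,C>0$ such that $cM^i(F)\leq\langle\CC^i(F),\Theta\rangle\leq CM^i(F)$ for all $F$ and $i$.

{\rm(ii)} Proposition~\ref{pro:test} holds for every smooth compactly supported $2n$-form $\alpha$ on $T^*X$ in place of $\theta$, with a constant depending on $\alpha$.
\end{lemma}
\begin{proof}
(i) Let $p\in D$ and let $\Pi\subset T_p(T^*X)$ be a complex Lagrangian plane. In a chart centered at the base point of $p$, choose $Q$ such that the graph of $Q'$ is transversal to $\Pi$. For suitable $R,\beta,\rho$, the form~\eqref{eq:test} is positive on $\Pi$. The pairs $(p,\Pi)$ form a compact space. So a finite sum of test forms is bounded below by a positive multiple of the volume form on all these planes. It is nonnegative on all other complex $n$-planes. This gives the lower bound, and the upper bound is clear.

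\smallskip
(ii) Let $S\subset\bigwedge^n\C^{2n}$ be spanned by the $n$-vectors $v$ of the Lagrangian planes. Evaluated on these planes, a real $2n$-covector is a Hermitian form in $v\in S$. The covector $L_Q^*dV$ gives $|\sigma_Q(v)|^2$, where $\sigma_Q=L_Q^*(d\lambda_1\wedge\dots\wedge d\lambda_n)$.

We claim that the $|\sigma_Q|^2$ span the Hermitian forms on $S$. Up to a constant, $\sigma_Q(v)=v\wedge v_Q$, where $v_Q$ is the $n$-vector of the graph of $Q'$. These graphs are dense among Lagrangian planes, so the $v_Q$ span $S$. The wedge pairing is nondegenerate on $S$, since it is nonzero and $S$ is an irreducible representation of the symplectic group. Hence the $\sigma_Q$ span $S^*$. Now let $\ell$ be a linear form on $S^*\otimes\overline{S^*}$ which kills every $\sigma_Q\otimes\overline{\sigma_Q}$. Then $\ell(\sigma_{Q_1}\otimes\overline{\sigma_{Q_2}})$ is a polynomial in $(Q_1,\overline{Q_2})$ which vanishes for $Q_1=Q_2$. It vanishes identically, so $\ell=0$. This proves the claim.

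By a partition of unity, we may assume that $\alpha$ is real and supported above $B_1$ in a chart. By the claim, $\alpha$ agrees on Lagrangian planes with a finite sum $\sum_Qf_Q(z,L_Q)\,L_Q^*dV$, where $f_Q\in C_c^\infty(B_1\times B_R)$ for some $R$. Expand $f_Q$ in a Fourier series on a large cube, and multiply by fixed cut-off functions of $z$ and of $\lambda$. Write each sine and cosine as a difference of two nonnegative functions. As the coefficients decrease rapidly, we obtain $f_Q=\sum_jc_j\,\beta_j(z)\rho_j(\lambda)$, with $\sum|c_j|<\infty$ and $\beta_j,\rho_j$ as in~\eqref{eq:test}. The constant of Proposition~\ref{pro:test} does not depend on $j$, so we may sum the estimates.
\end{proof}

\begin{theorem}\label{th:stab}
There are $a_0,C_0>0$, depending only on $X$ and the metrics, with the following properties. Let $F,G\in\Dc$ with $\dist(F,G)\leq a_0$.
\begin{itemize}
\item[\rm(i)] One has $M(G)\leq C_0M(F)$. In particular, $F\simeq0$ implies $G\simeq0$.
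\item[\rm(ii)] For every smooth compactly supported $2n$-form $\alpha$ on $T^*X$, there is $C_\alpha$, independent of $F$ and $G$, such that
\[
\sum_i\bigl|\langle\CC^i(F)-\CC^i(G),\alpha\rangle\bigr|\leq C_\alpha\,M(F)\,\dist(F,G)^{1/3}.
\]
\item[\rm(iii)] If $C_0M(F)\dist(F,G)^{1/3}<1$, then $F$ and $G$ have the same degrees.
\end{itemize}
\end{theorem}
\begin{proof}
Proposition~\ref{pro:test}, applied to the summands of $\Theta$, gives
\[
M(G)\leq CM(F)+C\bigl(M(F)+M(G)\bigr)\dist(F,G)^{1/3}.
\]
The mass $M(G)$ is finite. Choosing $a_0$ with $Ca_0^{1/3}\leq1/2$, we obtain (i). Then (ii) follows from Lemma~\ref{le:forms}~(ii). By~\eqref{eq:lelong}, each number $\langle\CC^i(\,\cdot\,),\Theta\rangle$ is at least $cm_0$ if $i$ is a degree, and is zero otherwise. So (iii) follows from (ii) with $\alpha=\Theta$, after enlarging $C_0$.
\end{proof}

\section{Main theorems}

Let $\mathcal M(X)$ be the set of isomorphism classes of objects of $\Dc$. By (D3), $\dist$ is a metric on $\mathcal M(X)$, with values in $[0,+\infty]$.

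\begin{theorem}\label{th:main}
Let $X$ be a compact complex manifold and let $\cor$ be a field.
\begin{itemize}
\item[\rm(i)] Let $F_j\in\Dc$ and $F\in\Der(\cor_X)$ with $\dist(F_j,F)\to0$. Then $F\in\Dc$, and $\CC^i(F_j)$ converges to $\CC^i(F)$ for every $i$.
\item[\rm(ii)] The metric space $\mathcal M(X)$ is complete. The perverse sheaves form an open and closed subset of it.
\end{itemize}
\end{theorem}
\begin{proof}
We prove (i) in three steps.

\smallskip
(a) The sequence $(F_j)$ is Cauchy. By Theorem~\ref{th:stab}~(i), the masses $M(F_j)$ are bounded. By part (iii) of that theorem, the set of degrees of $F_j$ is eventually constant. In particular, the ordinary cohomology of the $F_j$ lies in a fixed finite range. By part (ii), each sequence $\CC^i(F_j)$ converges as a current. By Bishop's theorem, its limit is an effective $n$-cycle $Z^i$. Almost all $Z^i$ are zero.

\smallskip
(b) Let $\Lambda$ be the union of the supports of the $Z^i$. It is closed and analytic. It is $\C^\times$-conic, since the currents are invariant. Let $\gamma=\zeta\cdot dz$ be the Liouville form and let $\omega$ be the Hermitian form of $T^*X$. The form $\sqrt{-1}\,\gamma\wedge\bar\gamma\wedge\omega^{n-1}$ is nonnegative on complex $n$-planes, and vanishes exactly on those contained in $\ker\gamma$. Its product with any compactly supported function has integral zero on $\CC^i(F_j)$, hence on $Z^i$. So $\gamma$ vanishes on the regular part of $\Lambda$, and $\Lambda$ is Lagrangian.

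By Lemma~\ref{le:limit} and Bishop's theorem, $F$ is bounded and $\SSi(F)\subset\Lambda$. Therefore $F$ is weakly $\C$-constructible \cite[Th.~8.5.5]{KS90}.

\smallskip
(c) Let $x\in X$. By~\cite[Lem.~8.4.7]{KS90}, $\rsect(B;F)\simeq F_x$ for all small closed coordinate balls $B$ centered at $x$. Take three of them, $B\subset B'\subset B''$, with distinct radii. For large $j$, Lemma~\ref{le:factor} factors the isomorphism $\rsect(B'';F)\to\rsect(B;F)$ through $\rsect(B';F_j)$, whose cohomology is finite-dimensional. Thus $F\in\Dc$. The convergence of the cycles to those of $F$ is now Theorem~\ref{th:stab}~(ii).

\smallskip
Completeness follows from (i) and (D4). The last assertion follows from Theorem~\ref{th:stab}~(iii).
\end{proof}

We turn to compactness.

\begin{lemma}\label{le:betti}
Let $W$ be a relatively compact open subset of a chart and let $A\subset W$ be compact. There is $C>0$ such that, for every $F\in\Dc$, some compact set $B$ with $A\subset B\subset W$ satisfies $\sum_i\dim H^i(B;F)\leq CM(F)$.
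\end{lemma}
\begin{proof}
Choose a smooth function $\chi$ which vanishes on $A$ and equals $4$ outside a compact subset of $W$. Let $\lambda$ range over a ball so small that $|\re(\lambda\cdot z)|<1$ on $W$. Set $\psi=\re(\lambda\cdot z)+\chi$ on $W$. Then $\{\psi\leq s\}$ is compact for $s<3$ and contains $A$ for $s\geq1$.

The critical points of $\psi$ form the fiber at $\lambda$ of the map $(z,\zeta)\mapsto\zeta-\nabla\chi(z)$ on $\Lambda_F$. For almost every $\lambda$, those with $\psi\leq2$ are finite in number, correspond to points of $\Lambda_F^\circ$, and are nondegenerate. By the area formula, their number, weighted by $\sum_im^i$, has average at most $CM(F)$. Choose such a $\lambda$ for which this number is at most $CM(F)$, and a noncritical value $s\in[1,2]$. Lemma~\ref{le:cancel} gives the result for $B=\{\psi\leq s\}$.
\end{proof}

\begin{theorem}\label{th:montel}
Assume that $\cor$ is finite.
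\begin{itemize}
\item[\rm(i)] For every $N$, the complexes of mass at most $N$ with degrees in $[-N,N]$ form a relatively compact subset of $\mathcal M(X)$. The space $\mathcal M(X)$ is locally compact.
\item[\rm(ii)] Only finitely many points of $\mathcal M(X)$ have given cycles $(\CC^i)_{i\in\mathbb Z}$.
\end{itemize}
\end{theorem}
\begin{proof}
Since $\cor$ is finite and $X$ is compact, there are finitely many morphisms between two $\R$-constructible complexes. Hence iterated extensions of bounded length, of objects taken in a finite list of such complexes, fall into finitely many isomorphism classes.

\smallskip
(i) By Theorem~\ref{th:main}, it is enough to show that the set is totally bounded. We use a \v Cech approximation, in the spirit of~\cite{GVZ26}. Fix a small $\eta>0$ and write $K=K_{2\eta}$. Cover $X$ by compact subanalytic sets $A_1,\dots,A_m$ of diameter at most $\eta$. For a nonempty $J\subset\{1,\dots,m\}$ set $A_J=\bigcap_{j\in J}A_j$, and put $h=\eta/m$.

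Let $F$ belong to the set. Lemma~\ref{le:betti} gives compact sets $B_J$ with
\[
(A_J)^{(m-|J|)h}\subset B_J\subset(A_J)^{(m-|J|+1)h},\qquad\sum_i\dim H^i(B_J;F)\leq CN,
\]
where $C$ does not depend on $F$. We have $B_{J'}\subset B_J$ for $J\subset J'$, and $A_J\times B_J\subset\Delta_{2\eta}$. Let $E$ be the complex with terms $E^p=\bigoplus_{|J|=p+1}\cor_{A_J\times B_J}$ and the \v Cech differential. Restriction defines a morphism $\cor_{\Delta_{2\eta}}\to E$, and a morphism from $E$ to the \v Cech resolution of $\cor_{\Delta_0}$ for the closed cover $(A_j)$. With $H=E\circ F$, we get
\[
KF\xrightarrow{\ f\ }H\xrightarrow{\ g\ }F,\qquad g\circ f=\epsilon_{2\eta}(F).
\]
The object $H$ is an iterated extension of the complexes $\cor_{A_J}\otimes\rsect(B_J;F)[1-|J|]$. It therefore belongs to a finite list, independent of $F$. The morphism $e=f\circ K(g)$ lies in the finite set $\Hom(KH,H)$.

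Suppose that $F'$, with morphisms $f',g'$, gives the same pair $(H,e)$. Put $u=g'\circ f$ and $v=g\circ f'$. Then
\[
v\circ K(u)=g\circ e\circ K(f)=(g\circ f)\circ K(g\circ f)=\epsilon_{4\eta}(F),
\]
and likewise $u\circ K(v)=\epsilon_{4\eta}(F')$. So $\dist(F,F')\leq2\eta$. This proves total boundedness. By Theorem~\ref{th:stab}, each point of $\mathcal M(X)$ has a neighborhood with bounded mass and constant degrees, whence local compactness.

\smallskip
(ii) The complexes in question have their microsupport in a fixed conic analytic Lagrangian set. They are thus constructible for a single finite subanalytic triangulation \cite[\S\S8.2--8.4]{KS90}. Let $x$ be the barycenter of an open simplex $\tau$. The restriction from the open star of $\tau$ to $x$ is an isomorphism on cohomology. It factors through $\rsect(B;F)$ for any compact $B$ in the star with $x\in B$. By Lemma~\ref{le:betti}, the stalks have bounded total dimension. Their degrees are bounded as well. So $F$ is an iterated extension of boundedly many objects $\cor_\tau[l]$, with $l$ bounded.
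\end{proof}

Write $\CC^i(F)$ as $r^i(F)$ times the zero section, plus the cone over an effective $(n-1)$-cycle $V^i(F)$ of the projective bundle $\mathbb P(T^*X)$. The integer $r^i(F)$ is the generic rank of $P^i$.

\begin{corollary}\label{cor:kahler}
The integers $r^i(F)$ and the real homology classes of the $V^i(F)$ are locally constant on $\mathcal M(X)$. If $X$ is K\"ahler and $\cor$ is finite, every connected component of $\mathcal M(X)$ is compact.
\end{corollary}
\begin{proof}
Let $F_j\to F$. Choose a compactly supported $2$-form $\kappa$ on the complement of the zero section, with integral $1$ on each fiber of the projection $\pi$ to $\mathbb P(T^*X)$. Then $\langle V^i,\alpha\rangle=\langle\CC^i,\pi^*\alpha\wedge\kappa\rangle$, so $V^i(F_j)\to V^i(F)$. The homology classes lie in a lattice, and are therefore eventually equal.

The support of $V^i(F)$ projects onto a proper analytic subset of $X$. Choose a small closed ball disjoint from it. By Bishop's theorem, $V^i(F_j)$ has no point above this ball for large $j$. Above the ball, $\CC^i(F_j)$ is then $r^i(F_j)$ times the zero section. Hence $r^i(F_j)\to r^i(F)$.

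If $X$ is K\"ahler, so is $\mathbb P(T^*X)$, and the volume of $V^i(F)$ depends only on its class. Since $M^i(F)\leq C(r^i(F)+\operatorname{vol}V^i(F))$ and the degrees are locally constant, the mass is bounded on each component. Components are closed, so Theorem~\ref{th:montel} applies.
\end{proof}

\begin{corollary}\label{cor:maps}
Let $Y$ be a compact topological manifold and let $f_j\colon Y\to X$ converge uniformly to $f$. Assume that each $f_j$ is holomorphic for some complex structure on $Y$, which may depend on $j$. Then $\mathrm Rf_*\cor_Y$ is $\C$-constructible for every field $\cor$. In particular, $f(Y)$ is an analytic subset of $X$, and the sheaf cohomology of the fibers of $f$ is finite-dimensional and locally constant along the strata of a complex analytic stratification.
\end{corollary}
\begin{proof}
The complexes $\mathrm Rf_{j*}\cor_Y$ are $\C$-constructible \cite[Prop.~8.5.7]{KS90}, and they converge to $\mathrm Rf_*\cor_Y$ by (D2). Apply Theorem~\ref{th:main}. The support of the limit is $f(Y)$, and its stalks are the cohomology of the fibers.
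\end{proof}

\begin{remark}
(i) The stratification may change in the limit. Let smooth conics $C_t\subset\mathbb P^2$ degenerate to two lines. Suitable homeomorphisms $S^2\to C_t$ converge uniformly to a map $f$ which collapses a circle to the node. So $\cor_{C_t}$ converges to $\mathrm Rf_*\cor_{S^2}$, the complex of nearby cycles.

(ii) Theorem~\ref{th:montel} needs a finite field. Over an infinite field, an elliptic curve carries infinitely many local systems of rank one. They have the same cycles. They are uniformly separated, because $K_aL\simeq L$ for a local system $L$.

(iii) The compactness of $X$ is used to absorb the term $M(G)\dist(F,G)^{1/3}$ in the proof of Theorem~\ref{th:stab}. We do not know whether Theorem~\ref{th:main} has a local version on open manifolds, nor what the best H\"older exponent is.
\end{remark}

\end{document}
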